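\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\D}{\mathsf D}
\newcommand{\e}{\mathsf e}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Pc}{\mathcal P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Zero-Sum Ramsey Numbers of Almost All Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be an $r$-uniform hypergraph on $n$ vertices and let $G$ be a finite abelian group whose exponent divides the number of edges of $H$. The zero-sum Ramsey number $R(H,G)$ is the least $N$ such that every $G$-labelling of the $r$-subsets of an $N$-set admits a copy of $H$ whose edge labels sum to zero. We prove that $R(H,G)=n$ for almost all $H$, for every $r\geq 2$ and every $G$. This was known for the group of order two. We also let $G$ grow with $n$ and show that the equality has a sharp threshold, located where the Davenport constant of $G$ reaches $(r!)^{1/(r-1)}(\log_2 n)^{r/(r-1)}$. For a cyclic group of order $k$, with $k$ above the threshold and below a small power of $n$, we obtain $R(H,C_k)=n+\Theta(k/\log n)$. As a corollary, we find how many divisibility conditions can be imposed on the overlaps of a copy of $H$ with arbitrary given hypergraphs.
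\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite abelian group and let $H$ be an $r$-uniform hypergraph, or $r$-graph, with $n$ vertices and $|H|$ edges. If the $r$-subsets of a large set are labelled by elements of $G$, then each copy of $H$ in that set has a weight, namely the sum of the labels of its edges. The \emph{zero-sum Ramsey number} $R(H,G)$ is the least $N$ such that every labelling on $N$ points has a copy of $H$ of weight zero. Constant labellings and Ramsey's Theorem show that it exists precisely when $\exp(G)$ divides $|H|$. These numbers were introduced by Bialostocki and Dierker \cite{BD}, and \cite{Caro96} surveys the early work.

Trivially $R(H,G)\geq n$. Equality means that a weight of zero can always be reached just by permuting the vertices of $H$. For $G=C_2$, it is well understood when this happens. Caro \cite{Caro94} determined $R(H,C_2)$ for every graph $H$. It equals $n$ except for complete graphs, certain unions of two cliques, and graphs with all degrees odd. Wilson and Wong \cite{WW} treated hypergraphs through diagonal forms of incidence matrices, and showed that $R(H,C_2)=n$ for almost all $r$-graphs with an even number of edges. Over $C_2$, a labelling has no zero-sum copy exactly when every copy has weight $1$, which is a system of linear equations. Over any larger group, the condition is no longer linear.

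Accordingly, the results for other groups concern special families. Alon and Caro \cite{AC} proved that $R(K_n,C_k)-n$ is bounded in terms of $k$ when $k$ is odd. There are recent results on forests, cycles, wheels and complete bipartite graphs \cite{CM} \cite{CH} \cite{WangWang}, and a linear bound for graphs of bounded degree \cite{KLMS}. To our knowledge, the literature does not give the value of $R(H,G)$ for a typical $H$ and any group of order at least $3$, even when $r=2$.

We solve this problem for all $r$ and $G$: almost always, $R(H,G)=n$. Moreover, we find how large the group may be before this fails. The answer depends only on the Davenport constant $\D(G)$, the least $\ell$ such that every sequence of $\ell$ elements of $G$ has a nonempty zero-sum subsequence. Here and below, $\log$ is the logarithm to base $2$. Set
$$\alpha=(r!\log n)^{1/(r-1)}\quad\mbox{ and }\quad \theta=\frac{\alpha^r}{r!}=\alpha\log n .$$
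Thus $\theta=2\log^2n$ in the case of graphs.

\begin{theorem}\label{main}
Fix $r\geq 2$ and $0<\varepsilon<1$, and let $c=\varepsilon/(400r)$. All but a proportion $n^{-\omega(1)}$ of the $r$-graphs $H$ on $\{1,\ldots,n\}$ have the following properties, simultaneously for every finite abelian group $G$ whose exponent divides $|H|$.
\begin{itemize}
\item[(i)] If $\D(G)\leq(1-\varepsilon)\theta$, then $R(H,G)=n$.
\item[(ii)] If $\D(G)\geq(1+\varepsilon)\theta$, then $R(H,G)\geq n+c\,\min\{\D(G),n\}/\log n$.
\item[(iii)] If $|G|\leq n^c$, then $R(H,G)\leq n+56r\,|G|/\log n$.
\end{itemize}
\end{theorem}

For cyclic groups, the excess over $n$ in (ii) and (iii) has the same order of magnitude. We do not determine the best constant, nor the order of magnitude for general groups above the threshold.

The labelling is chosen after $H$, and there are too many labellings for a union bound. We show that, modulo a suitable subgroup $K$, the label of an edge depends only on its intersection with a small set of points. These points can be placed so that the weight lies in $K$. Transpositions of the other points then distribute the weight over all of $K$.

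Several ingredients come from elsewhere. Rearranging disjoint blocks independently, and passing to a subgroup when this produces too few sums, is the method used for weighted sums over permutations in \cite{GPP}. Iterated differences along disjoint transpositions go back to the pods of Graver and Jurkat \cite{GJ}. They are central in \cite{WW} and were combined with random permutations in \cite{BS} and \cite{KST}. Our second moment calculation is a weighted form of the one for cliques in \cite{BE}.

The last two sections record what Theorem \ref{main} says about a prescribed group and about overlaps of hypergraphs.

\section{Preliminaries}

Groups are finite, abelian and written additively, and $C_k$ is cyclic of order $k$. Characters are homomorphisms to $\R/\Z$. They form the group $\widehat G$, and we write $\e(x)=e^{2\pi ix}$. We use the standard estimates
\begin{equation}\label{dav}
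\max\{\exp(G),\,1+\log|G|\}\leq\D(G)\leq|G|\quad\mbox{ and }\quad\D(G/K)\leq\D(G)\;\mbox{ for }K\leq G.
\end{equation}
The parameters $r$, $\varepsilon$ and $c$ are those of Theorem \ref{main}, we put $\delta=\varepsilon/4=100rc$, and $n$ is always sufficiently large in terms of $r$ and $\varepsilon$.

Let $V=\{1,\ldots,n\}$. We identify an $r$-graph $H$ on $V$ with its indicator function on $\binom Vr$, and let $d(T)$ be the number of edges containing $T\subseteq V$. In a \emph{random} $r$-graph, the values $H(E)$ are independent and uniform in $\{0,1\}$. If $U$ is an $n$-set, $f$ is a function from $\binom Ur$ to an abelian group and $\pi:U\to V$ is a bijection, then the corresponding copy of $H$ has weight
$$w_f(\pi)=\sum_{S\in\binom Ur}H(\pi S)f(S).$$
A function $f$ on the $r$-subsets of a set is \emph{determined by} a subset $X$ if $f(S)$ depends only on $S\cap X$.

We need three standard facts. The first is due to Olson \cite{Olson2}.

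\begin{lemma}\label{olson}
Let $a_1,\ldots,a_m\in G$. If $\sum_{i\in I}a_i=a$ for some $I\subseteq\{1,\ldots,m\}$, possibly empty, then this holds for at least $2^{m+1-\D(G)}$ sets $I$.
\end{lemma}

\begin{proof}
We use induction on $m$, the claim being trivial for $m<\D(G)$. Changing the signs of the terms in one solution reduces to the case $a=0$. If $m\geq\D(G)$, then some term, say $a_m$, belongs to a zero-sum subsequence. Now apply the induction hypothesis to $a_1,\ldots,a_{m-1}$ with the targets $0$ and $-a_m$.
\end{proof}

The second is obtained by applying the Cauchy--Schwarz inequality once in each variable; see \cite{BNS}.

\begin{lemma}\label{box}
Let $x_1,\ldots,x_j$ be independent random variables with finite ranges, and let $Q$ be an $\R/\Z$-valued function of them. If $x^0$ and $x^1$ are independent copies of $(x_1,\ldots,x_j)$, then
$$|\E\,\e(Q)|^{2^j}\leq\E\,\e\Big(\sum_{u\in\{0,1\}^j}(-1)^{u_1+\ldots+u_j}Q(x_1^{u_1},\ldots,x_j^{u_j})\Big).$$
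In particular, the right side is real and nonnegative.
\end{lemma}

The third follows from $\cos(\pi/k)\leq e^{-4/k^2}$ and Fourier inversion on $\Z/k\Z$.

\begin{lemma}\label{coins}
Let $k\geq2$ and let $b_1,\ldots,b_m$ be independent and uniform in $\{0,1\}$. If at least $\nu$ of $a_1,\ldots,a_m\in\frac1k\Z/\Z$ are nonzero, then $|\E\,\e(\sum b_ia_i)|\leq e^{-4\nu/k^2}$. Consequently, $\sum b_i$ lies in any given class modulo $k$ with probability within $e^{-4m/k^2}$ of $1/k$.
\end{lemma}

\section{Proof of Theorem \ref{main}}

For a finite set $Y$, let $\Pc(Y)$ consist of the nonempty subsets of $Y$ of size at most $r$. A \emph{form} on $Y$ over $G$ is a function $g:\Pc(Y)\to G$. Put $k=\exp(G)$. A \emph{pattern} on $Y$ is a family $\xi=(\xi_T)_{T\in\Pc(Y)}$ with $\xi_T\in\{0,1\}$ for $|T|=r$ and $\xi_T\in\Z/k\Z$ for $|T|<r$. Let $\Omega(Y)$ be the set of patterns and write
$$\langle g,\xi\rangle=\sum_{T\in\Pc(Y)}\xi_T\,g(T).$$
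We call $g$ \emph{spread} if there is a random pattern $\xi$ such that $\langle g,\xi\rangle=0$ always holds and
\begin{equation}\label{spread}
|\Omega(Y')|\;\Pb(\xi|_{Y'}=\omega)\leq n^{(1-\delta)|Y'|}\quad\mbox{ for all }Y'\subseteq Y\mbox{ and }\omega\in\Omega(Y').
\end{equation}

The threshold $\theta$ enters the upper bound only through our first lemma.

\begin{lemma}\label{small}
If $\D(G)\leq(1-\varepsilon)\theta$, then every form over $G$ is spread.
\end{lemma}

\begin{proof}
Let $g$ be a form on $Y$. Apply Lemma \ref{olson} to the sequence containing $g(T)$ once for each $T$ of size $r$ and $m$ times for each smaller $T$, and let $m\to\infty$. By Lemma \ref{coins}, this shows that a uniform pattern satisfies $\langle g,\xi\rangle=0$ with probability at least $2^{-\D(G)}$. Let $\xi$ be uniform among the patterns satisfying this equation. If $|Y'|=t\geq1$, then the left side of \eqref{spread} is at most $2^{\D(G)}$ and also at most $|\Omega(Y')|$. Hence its logarithm is at most
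$$\min\Big\{\D(G),\;\frac{t^r}{r!}+t^{r-1}\log k\Big\}.$$
If $t\geq(1-\varepsilon/2)\alpha$, then $\D(G)\leq(1-\varepsilon/2)^2\alpha\log n\leq(1-\varepsilon/2)\,t\log n$. Otherwise, we have $t^r/r!\leq(1-\varepsilon/2)\,t\log n$ and $t^{r-1}\log k\leq t\alpha^{r-2}\log\theta\leq(\varepsilon/4)\,t\log n$. In both cases \eqref{spread} follows.
\end{proof}

Over larger groups, a form can be made spread by discarding a few points.

\begin{lemma}\label{delete}
Let $|G|\leq n^c$ and let $g$ be a form on $X$ over $G$. Then there is a set $Y\subseteq X$ with $|X\setminus Y|\leq28r|G|/\log n$ such that the restriction of $g$ to $\Pc(Y)$ is spread.
\end{lemma}

\begin{proof}
For $|T|=r$, put $R_T=\{0,g(T)\}$ and give $T$ the \emph{cost} $1$. For $|T|<r$, let $R_T$ be the subgroup generated by $g(T)$ and give $T$ the cost $\log k$. Thus $R_T$ is the set of possible values of $\xi_Tg(T)$, and the cost is the logarithm of the number of choices for $\xi_T$.

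We build a family $\Fc\subseteq\Pc(X)$, initially empty. The \emph{load} of a point is the total cost of the members of $\Fc$ containing it, and the point is \emph{full} if its load is at least $\frac14\log n$. A set $T\in\Pc(X)\setminus\Fc$ is \emph{available} if it contains no full point. We will only add available sets, so no load ever exceeds $\frac12\log n$.

The construction runs in rounds. At the start of a round, let $Y$ be the set of points that are not full, let $K$ be the subgroup generated by the $g(T)$ with $T$ available, and put $\Sigma=\{0\}$. As long as some available $T$ has $\Sigma+g(T)\neq\Sigma$, add $T$ to $\Fc$ and replace $\Sigma$ by $\Sigma+R_T$. Throughout, $0\in\Sigma\subseteq K$. If the round ends with $\Sigma=K$, then we stop. Otherwise, the stabilizer of $\Sigma$ is a proper subgroup of $K$ containing $g(T)$ for every $T$ still available, and we begin another round with a smaller $K$.

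Each step enlarges $\Sigma$, so a round has fewer than $|K|$ steps. Within a round, the stabilizer of $\Sigma$ never shrinks, and it grows whenever $|T|<r$. So at most $\log|K|$ steps are of that kind. As $|K|$ is at least halved from one round to the next, the total cost of $\Fc$ is at most $2|G|+\log^3|G|\leq7|G|$. Hence at most $28r|G|/\log n$ points ever become full.

Let $Y$ and $K$ belong to the last round and let $\Fc_1\subseteq\Pc(Y)$ consist of the sets added during that round. Choose the $\xi_T$ with $T\in\Pc(Y)\setminus\Fc$ uniformly and independently, and put $\xi_T=0$ for the members of $\Fc\setminus\Fc_1$ inside $Y$. The resulting partial sum lies in $K=\sum_{T\in\Fc_1}R_T$. We can therefore choose the remaining coordinates so that $\langle g,\xi\rangle=0$. The coordinates outside $\Fc$ are uniform, so the logarithm of the left side of \eqref{spread} is at most the total cost of $\Fc\cap\Pc(Y')$. This is at most $\frac12|Y'|\log n$.
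\end{proof}

Spread forms can be made to vanish on the degrees of a random hypergraph.

\begin{lemma}\label{embed}
With probability $1-n^{-\omega(1)}$, a random $r$-graph $H$ on $V$ has the following property. Whenever $\D(G)\leq n^c$, $|Y|\leq n^{5c}$ and $g$ is a spread form on $Y$ over $G$, there is an injection $\phi:Y\to V$ with
$$\sum_{T\in\Pc(Y)}d(\phi T)\,g(T)=0.$$
\end{lemma}

\begin{proof}
By \eqref{dav}, there are at most $4^{n^c}$ groups to consider, each of order at most $2^{n^c}$. As $|\Pc(Y)|\leq n^{5cr}$, there are at most $2^{n^{\delta/10}}$ triples $(G,Y,g)$ up to isomorphism. Fix one of them, with $k=\exp(G)\geq2$ and $s=|Y|\geq1$.

Choose $A\subseteq V$ of size $\lfloor n/2\rfloor$. The numbers $d(T)$ for $T\in\Pc(A)$, reduced modulo $k$ when $|T|<r$, make up a pattern on $A$. We claim that it is almost uniform. Let $b(T)$ count the edges whose intersection with $A$ is exactly $T$. These variables are independent. They are uniform in $\{0,1\}$ for $|T|=r$, and binomial with at least $n/2$ trials for $|T|<r$. Since $d(T)=\sum_{T\subseteq T'\in\Pc(A)}b(T')$, the passage from $b$ to $d$ induces a bijection of $\Omega(A)$. By Lemma \ref{coins}, our pattern is within total variation distance $n^rke^{-2n/k^2}\leq2^{-\sqrt n}$ of a uniform pattern $\zeta\in\Omega(A)$.

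For an injection $\phi:Y\to A$, define $\zeta^\phi\in\Omega(Y)$ by $\zeta^\phi_T=\zeta_{\phi T}$. Let $\xi$ be as in \eqref{spread} and put $\rho(\omega)=|\Omega(Y)|\,\Pb(\xi=\omega)$. For $B\subseteq A$ of size $m=\lceil n^{1-\delta/2}\rceil$, let $J_B$ be the average of $\rho(\zeta^\phi)$ over all injections $\phi:Y\to B$. Then $\E J_B=1$.

Suppose the images of $\phi$ and $\phi'$ meet in a set $I$. Given $\zeta|_I$, the patterns $\zeta^\phi$ and $\zeta^{\phi'}$ are independent, and \eqref{spread} bounds the conditional expectation of $\rho(\zeta^\phi)$ by $n^{(1-\delta)|I|}$. Hence $\E\,\rho(\zeta^\phi)\rho(\zeta^{\phi'})\leq n^{(1-\delta)|I|}$. The proportion of pairs with $|I|=i$ is at most $\binom si(s/m)^i$, so
$$\E J_B^2\leq\Big(1+\frac{s\,n^{1-\delta}}m\Big)^s\leq e^{s^2n^{-\delta/2}}\leq2.$$
Thus $J_B>0$ with probability at least $\frac12$, and in that event $\langle g,\zeta^\phi\rangle=0$ for some $\phi$.

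There are at least $\frac13n^{\delta/2}$ disjoint choices of $B$, and they give independent events. So our triple fails with probability at most $2^{-n^{\delta/2}/3}+2^{-\sqrt n}$. Summing over the triples completes the proof.
\end{proof}

We turn to labellings that are not determined by a small set. Let $F:\binom Ur\to\R/\Z$. For a permutation $\tau$ of $U$, put $(\tau F)(S)=F(\tau S)$. A \emph{$j$-pod} $P$ consists of $j$ disjoint transpositions $\tau_1,\ldots,\tau_j$, and we write
$$\partial_PF=(\tau_1-1)\cdots(\tau_j-1)F.$$
The factors commute, and $(\tau_i-1)F'$ vanishes on the sets fixed by $\tau_i$ for any function $F'$. Therefore
\begin{equation}\label{support}
\partial_PF(S)=0\quad\mbox{unless $S$ contains exactly one point of each transposition of $P$.}
\end{equation}
For $Z\subseteq U$, let $\deg_ZF$ be the largest $j\geq1$ such that $\partial_PF\neq0$ for some $j$-pod $P$ avoiding $Z$, and let $\deg_ZF=0$ if there is no such $j$. By \eqref{support}, $\deg_ZF\leq r$. Also, $\deg_ZF=0$ exactly when $F$ is determined by $Z$. We say that $F$ is \emph{$L$-active over $Z$} if $j=\deg_ZF\geq1$ and there are $L$ pairwise point-disjoint $j$-pods $P$ avoiding $Z$ with $\partial_PF\neq0$.

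\begin{lemma}\label{dichotomy}
For every $F$, every $Y\subseteq U$ and every $L\geq1$, there is a set $Z\supseteq Y$ with $|Z\setminus Y|\leq2r^2L$ such that $F$ is either determined by $Z$ or $L$-active over $Z$.
\end{lemma}

\begin{proof}
Start with $Z=Y$. If neither alternative holds, let $j=\deg_ZF$ and take a maximal family of point-disjoint $j$-pods $P$ avoiding $Z$ with $\partial_PF\neq0$. It covers fewer than $2rL$ points, and adding them to $Z$ lowers $\deg_ZF$. This can happen at most $r$ times.
\end{proof}

The next lemma holds for all active functions at once. The reason is that Lemma \ref{box} replaces $F$ by its highest differences, and these are determined by a small set.

\begin{lemma}\label{cancel}
With probability $1-n^{-\omega(1)}$, a random $r$-graph $H$ on $V$ has the following property. Let $2\leq k\leq D\leq n^c$ be integers and put $L=4^{r+1}D^3$. Let $|U|=n$, let $F:\binom Ur\to\frac1k\Z/\Z$ be $L$-active over a set $Z$ with $|Z|\leq n^{5c}$, and let $\phi:Z\to V$ be an injection. If $\pi:U\to V$ is a uniformly random bijection extending $\phi$, then
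$$|\E_\pi\,\e(w_F(\pi))|\leq2^{-D}.$$
\end{lemma}

\begin{proof}
Let $j=\deg_ZF$ and let $P_l=(\tau_{1l},\ldots,\tau_{jl})$, for $1\leq l\leq L$, be disjoint pods as in the definition. Let $W$ be the set of their $2jL$ points and put $Z^+=Z\cup W$. Note that $L\leq n^{4c}$ and $|Z^+|\leq2n^{5c}$.

\subsection*{Step 1: Passing to the highest differences}
For $x\in\{0,1\}^{j\times L}$, let $\tau^x=\prod_{i,l}\tau_{il}^{x_{il}}$. Then $\pi\tau^x$ has the same distribution as $\pi$, and $w_F(\pi\tau^x)=w_{\tau^xF}(\pi)$. As an operator, $\tau^x=\prod_{i,l}(1+x_{il}(\tau_{il}-1))$. Since $\deg_ZF=j$, it follows that $w_F(\pi\tau^x)$ is a polynomial in $x$ of degree at most $j$, with coefficients in $\R/\Z$.

For fixed $\pi$, apply Lemma \ref{box} to the $j$ rows of a uniformly random $x$. Every monomial that omits a row cancels from the alternating sum. What remains is $w_{F_z}(\pi)$, where $z=x^0-x^1$ and
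$$F_z=\sum_{1\leq l_1,\ldots,l_j\leq L}z_{1l_1}\cdots z_{jl_j}\;\partial_{(\tau_{1l_1},\ldots,\tau_{jl_j})}F.$$
The entries of $z$ are independent, and each is $\pm1$ with probability $\frac12$ and $0$ otherwise. Averaging over $\pi$ and using convexity, we obtain
\begin{equation}\label{psi}
|\E_\pi\,\e(w_F(\pi))|^{2^j}\leq\Psi:=\E_\pi\E_z\,\e(w_{F_z}(\pi)).
\end{equation}

If $P$ is a $j$-pod avoiding $Z$, then the maximality of $j$ shows that $\partial_PF$ is invariant under every transposition avoiding $Z$ and $P$. Hence each summand of $F_z$ is determined by $Z^+$. Writing $F_z(S)=\Phi_z(S\cap Z^+)$ and $\psi=\pi|_{Z^+}$, we have
$$w_{F_z}(\pi)=\sum_{E\in\binom Vr}H(E)\,\Phi_z(\psi^{-1}(E)).$$
So $\Psi$, as a function of $H$, is specified by $k$, $D$, $j$, $|Z|$, the injection $\phi$, and at most $L^r$ functions from the subsets of $Z^+$ of size at most $r$ to $\frac1k\Z/\Z$. In total, at most $2^{n^{10cr}}$ functions $\Psi$ can arise.

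We need two properties of $\Phi_z$. First, by \eqref{support}, $\Phi_z$ vanishes on subsets of $Z$. Second, for each $l$, there is a set $S_l\subseteq Z^+$ of size at most $r$, whose intersection with $W$ consists of one point from each transposition of $P_l$, such that
\begin{equation}\label{witness}
\Phi_z(S_l)\neq0\quad\mbox{ whenever }\quad z_{1l}\cdots z_{jl}\neq0.
\end{equation}
Indeed, take $S$ with $\partial_{P_l}F(S)\neq0$. By the invariance just noted, we may assume that $S$ has no point in $W$ outside $P_l$. By \eqref{support}, all other summands of $F_z$ vanish at $S$, so $S_l=S\cap Z^+$ will do.

\subsection*{Step 2: A high moment of $\Psi$}
Fix one of the functions $\Psi$ and let $m=\lceil\sqrt n\rceil$. Let $(\psi_i,z^{(i)})$, for $1\leq i\leq m$, be independent copies of $(\psi,z)$. Then
$$\E_H\Psi^m=\E\,\E_H\,\e\Big(\sum_EH(E)a(E)\Big),\quad\mbox{ where }\quad a(E)=\sum_{i=1}^m\Phi_{z^{(i)}}(\psi_i^{-1}(E)).$$
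Call a pair $(i,l)$ \emph{fresh} if the image of the points of $P_l$ under $\psi_i$ misses $\psi_{i'}(W)$ for all $i'\neq i$. Call it \emph{good} if it is fresh and $z^{(i)}_{1l}\cdots z^{(i)}_{jl}\neq0$.

For a good pair, extend $\psi_i(S_l)$ to an $r$-set $E$ using vertices outside the images of $\psi_1,\ldots,\psi_m$. This is possible because $m|Z^+|=o(n)$. Then $\psi_{i'}^{-1}(E)\subseteq Z$ for $i'\neq i$, so $a(E)=\Phi_{z^{(i)}}(S_l)\neq0$ by \eqref{witness}. Distinct good pairs give distinct sets $E$. If $\nu$ is the number of good pairs, then Lemma \ref{coins} yields $\E_H\Psi^m\leq\E\,e^{-4\nu/k^2}$.

Reveal the $m|W|$ values $\psi_i(y)$, for $y\in W$, one at a time, and let $u$ count those that repeat an earlier value. At least $mL-2u$ pairs are fresh. Given the $\psi_i$, the fresh pairs are good independently with probability $2^{-j}$. Put $\gamma=2^{-r}k^{-2}$. Since $2^{-j}(1-e^{-4/k^2})\geq\gamma$, we get
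$$\E_H\Psi^m\leq e^{-\gamma mL}\,\E\,e^{2\gamma u}.$$
Given the past, each revealed value is a repetition with probability at most $q=m|W|/(n-|Z^+|)=o(1)$. Hence
$$\E\,e^{2\gamma u}\leq\big(1+q(e^{2\gamma}-1)\big)^{m|W|}\leq e^{8rq\gamma mL}\leq e^{\gamma mL/2},$$
and so $\E_H\Psi^m\leq e^{-\gamma mL/2}$.

\subsection*{Step 3: The union bound}
As $\Psi\geq0$, Markov's inequality shows that $\Psi\geq2e^{-\gamma L/2}$ has probability at most $2^{-\sqrt n}$. Since $10cr<\frac14$, with probability $1-n^{-\omega(1)}$ this happens for none of the functions $\Psi$. Now $\gamma L/2\geq2^{r+1}D$, so all of them satisfy $\Psi\leq2^{-2^rD}$, and \eqref{psi} gives the result.
\end{proof}

We can now assemble these lemmas.

\begin{proof}[Proof of Theorem \ref{main}]
Put $\eta=\varepsilon/(6r)$ and $a=\lceil(1+\eta)\alpha\rceil$. A random $r$-graph has an independent set of size $a$ with probability at most $n^a2^{-\binom ar}\leq n^{-\eta a/2}=n^{-\omega(1)}$. Call $H$ \emph{typical} if it has no such set and has the properties in Lemmas \ref{embed} and \ref{cancel}. It suffices to prove (i)--(iii) for a typical $H$ and a nontrivial group $G$ whose exponent divides $|H|$.

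\subsection*{The lower bound}
Assume the hypothesis of (ii). Put $D'=\min\{\D(G),n\}$ and $s=\lceil(1+2\eta)\alpha\rceil$. Since $(1+3\eta)^r<1+\varepsilon$, we have $\binom sr\leq(1+3\eta)^r\theta\leq\min\{D'-1,\,2\theta\}$. Therefore
$$t:=\Big\lfloor(D'-1)\Big/\binom sr\Big\rfloor\geq\frac{D'}{8\theta}\quad\mbox{ and }\quad ts\leq t\binom sr<n.$$
In a set of $N\geq n$ points, choose $t$ disjoint $s$-sets. Label their $t\binom sr$ subsets of size $r$ by the terms of a sequence with no nonempty zero-sum subsequence, and give all other $r$-sets the label $0$. A zero-sum copy of $H$ has no edge inside any of the $s$-sets, so it leaves at least $\eta\alpha$ points of each uncovered. Such a copy can only exist if
$$N-n\geq t\eta\alpha\geq\frac{\eta D'}{8\log n}\geq\frac{cD'}{\log n}.$$
This proves (ii).

\subsection*{The upper bounds}
Put $\kappa=0$ in case (i) and $\kappa=28r/\log n$ in case (iii). In both cases $D:=\D(G)\leq n^c$. By \eqref{dav} and Lemma \ref{small} or Lemma \ref{delete}, every form over a quotient $G/K$ becomes spread after discarding at most $\kappa|G/K|$ points. Let $|U|=n+\lfloor2\kappa|G|\rfloor$ and let $f:\binom Ur\to G$. We must find a zero-sum copy of $H$.

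Put $L=4^{r+1}D^3$ and $M=2r^2L$, so that $MD\leq n^{5c}$. For $X\subseteq U'\subseteq U$, let $\Lambda(U',X)$ be the subgroup of those $\chi\in\widehat G$ for which the restriction of $\chi\circ f$ to $\binom{U'}r$ is determined by $X$. Consider the pairs satisfying
\begin{equation}\label{state}
|X|\leq M\log|\Lambda(U',X)|\quad\mbox{ and }\quad|U\setminus U'|\leq\kappa\big(|\Lambda(U',X)|-1\big).
\end{equation}
The pair $(U,\emptyset)$ is one of them. Choose one for which $\Lambda:=\Lambda(U',X)$ has maximal order, and let $K$ be the common kernel of the characters in $\Lambda$. Then $|G/K|=|\Lambda|$, and $f$ modulo $K$ is determined by $X$ on $\binom{U'}r$. By M\"obius inversion, there are a form $g$ on $X$ over $G/K$ and an element $g_0\in G/K$ with
\begin{equation}\label{mobius}
f(S)+K=g_0+\sum_{T\in\Pc(S\cap X)}g(T)\quad\mbox{ for all }S\in\tbinom{U'}r.
\end{equation}
Choose $Y\subseteq X$ with $|X\setminus Y|\leq\kappa|\Lambda|$ such that $g$ is spread on $Y$, and put $U''=U'\setminus(X\setminus Y)$. Then $|U\setminus U''|\leq\kappa(2|\Lambda|-1)$. In particular, $|U''|\geq n$.

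Let $\chi\notin\Lambda$. Apply Lemma \ref{dichotomy} to $Y$ and the restriction of $\chi\circ f$ to $\binom{U''}r$. We obtain a set $Z_\chi\supseteq Y$ with
$$|Z_\chi|\leq M\log(2|\Lambda|)\leq MD\leq n^{5c}.$$
If this restriction were determined by $Z_\chi$, then $\Lambda(U'',Z_\chi)$ would contain both $\Lambda$ and $\chi$, and so would have order at least $2|\Lambda|$. The pair $(U'',Z_\chi)$ would then satisfy \eqref{state}, contrary to maximality. So the restriction is $L$-active over $Z_\chi$.

Next we choose an $n$-set $U^*$ with $Y\subseteq U^*\subseteq U''$ on which all these functions remain active. In case (i), take $U^*=U''=U$. In case (iii), record for each $\chi\notin\Lambda$ the set $Z_\chi$, the $L$ pods and, for each pod $P$, one $r$-set on which $\partial_P(\chi\circ f)$ is nonzero. This involves at most $n^c(n^{5c}+3rL)=o(n)$ points, and we let $U^*$ contain all of them as well as $Y$. Restricting a function cannot raise its degree over $Z_\chi$, so activity is preserved. From now on, $f$ is restricted to $\binom{U^*}r$.

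Since $|Y|\leq n^{5c}$, Lemma \ref{embed} gives an injection $\phi:Y\to V$ with $\sum_{T\in\Pc(Y)}d(\phi T)g(T)=0$. Let $\pi:U^*\to V$ be a uniformly random bijection extending $\phi$. By \eqref{mobius},
$$w_f(\pi)+K=|H|\,g_0+\sum_{T\in\Pc(Y)}d(\phi T)\,g(T)=0\quad\mbox{ in }G/K.$$
Thus $\chi(w_f(\pi))=0$ for every $\chi\in\Lambda$. For $\chi\notin\Lambda$, we condition on $\pi|_{Z_\chi}$ and apply Lemma \ref{cancel} to get $|\E\,\e(\chi(w_f(\pi)))|\leq2^{-D}$. Since $|G|\leq2^{D-1}$, we conclude that
$$|G|\;\Pb(w_f(\pi)=0)=\sum_{\chi\in\widehat G}\E\,\e\big(\chi(w_f(\pi))\big)\geq|\Lambda|-|G|\,2^{-D}\geq\frac12.$$
Hence some copy of $H$ has weight zero, which proves (i) and (iii).
\end{proof}

\section{Zero-Sum Ramsey Numbers over a Prescribed Group}

For a given group $G$ of exponent $k$, the number $R(H,G)$ is only defined when $k$ divides $|H|$. Let $\mathcal H_r(n,k)$ be the set of $r$-graphs on $V$ with this property. If $2\leq k\leq n^c$, then Lemma \ref{coins} shows that $\mathcal H_r(n,k)$ contains a proportion at least $1/(2k)$ of all $r$-graphs on $V$. So the exceptions to Theorem \ref{main} also make up a proportion $n^{-\omega(1)}$ of $\mathcal H_r(n,k)$. Since $\theta\to\infty$ and $\D(C_k)=k$, we obtain the following.

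\begin{corollary}
Fix $r\geq2$ and $0<\varepsilon<1$.
\begin{enumerate}
\item For every fixed finite abelian group $G$, almost all $H\in\mathcal H_r(n,\exp(G))$ satisfy $R(H,G)=n$.
\item If $2\leq k\leq(1-\varepsilon)\theta$, then almost all $H\in\mathcal H_r(n,k)$ satisfy $R(H,C_k)=n$.
\item If $(1+\varepsilon)\theta\leq k\leq n^c$, then almost all $H\in\mathcal H_r(n,k)$ satisfy
$$\frac{ck}{\log n}\leq R(H,C_k)-n\leq\frac{56rk}{\log n}.$$
\end{enumerate}
\end{corollary}

\section{Consequences for Overlaps of Hypergraphs}

Two $r$-graphs on $V$ are said to pack if some permutation of $V$ makes them edge-disjoint. One can relax this by asking only that the number of common edges be divisible by $k$, and one can ask this for several hypergraphs at once. For a hypergraph that is typical in the sense of the proof of Theorem \ref{main}, the range in which this is always possible is as follows.

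\begin{corollary}
Let $k\geq2$ and $m\geq1$, where either $m=1$ or $k$ is a prime power, and let $H\in\mathcal H_r(n,k)$ be typical.
\begin{enumerate}
\item If $m(k-1)+1\leq(1-\varepsilon)\theta$, then, for all $r$-graphs $F_1,\ldots,F_m$ on $V$, some copy of $H$ on $V$ shares a multiple of $k$ edges with each $F_i$.
\item If $m(k-1)+1\geq(1+\varepsilon)\theta$, then there are $F_1,\ldots,F_m$ for which no such copy exists.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $\D(C_k^m)=m(k-1)+1$. This is elementary for $m=1$ and is proved in \cite{Olson1} when $k$ is a prime power. For the first part, apply Theorem \ref{main}(i) to the labelling $S\mapsto(F_1(S),\ldots,F_m(S))\in C_k^m$. For the second, carry out the construction for Theorem \ref{main}(ii) with $N=n$, taking the labels from the sequence in which each standard basis vector occurs $k-1$ times. Let $F_i$ consist of the sets labelled by the $i$th basis vector.
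\end{proof}

\end{document}
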